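\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand\bc{{\mathbb C}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bl{{\mathbb L}}
\newcommand\ba{{\mathbb A}}
\newcommand\bg{{\mathbb G}_m}
\newcommand\mm{{\mathcal M}}
\newcommand\bdx{{\mathbf x}}
\newcommand\ee{{\mathbf e}}
\newcommand\zdl{Z_{\mathrm{DL}}}
\newcommand\zlo{Z_{\mathrm{top},0}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\supp{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{imc}{Igusa Monodromy Conjecture}
\newtheorem*{mmc}{Motivic Monodromy Conjecture}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
\newtheorem{paso}{Step}

\title[Quasi-ordinary power series and their trees of roots]
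{Zeta functions of quasi-ordinary power series from their trees of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic, topological and Igusa zeta functions, monodromy,
quasi-ordinary singularities}
\subjclass[2020]{14B05, 14E18, 11S40, 32S40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Artal Bartolo, Cassou-Nogu\`es,
Luengo and Melle Hern\'andez that the local motivic, topological and Igusa
zeta functions of a quasi-ordinary hypersurface singularity satisfy the
monodromy conjecture. The singularity may have any dimension, and it need
not be irreducible or reduced. A telescoping sum along the tree of roots
gives a closed formula for the motivic zeta function. This one formula
bounds the poles and, in the limit $\bl\to1$, computes the zeta function
of the monodromy. The proof uses no Newton maps, no explicit resolution
and no induction on the dimension.
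\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a non-zero polynomial in $\bdx=(x_1,\dots,x_d)$ and $z$ over a
number field $F\subset\bc$, with $h(0)=0$. Let $K$ be a $p$-adic completion
of $F$ and $\mathfrak p$ the maximal ideal of its valuation ring. The
solutions of the congruences $h\equiv0 \bmod \mathfrak p^l$ that reduce to
the origin are counted by the local Igusa zeta function
\[
I_0(h,K,s)=\int_{\mathfrak p\times\dots\times\mathfrak p}|h|^s\,|d\bdx\,dz|,
\]
which extends meromorphically to $\bc$. Igusa predicted that the topology of
the complex hypersurface $h^{-1}(0)$ governs its poles; see \cite{De91,Ni}.

\begin{imc}
For almost all $K$, each pole $s_0$ of $I_0(h,K,s)$ gives an eigenvalue
$\exp(2\pi\sqrt{-1}\,\Re s_0)$ of the local monodromy of $h$ at a point of
$h^{-1}(0)$.
\end{imc}

Loeser proved this for plane curves \cite{Lo88} and, under additional
conditions, for polynomials that are non-degenerate for their Newton
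polyhedron \cite{Lo90}. Denef and Loeser introduced the topological zeta
function $\zlo(h,s)$ and the motivic zeta function $\zdl(h,T)$
\cite{DL92,DL98}. The latter has coefficients in the Grothendieck ring of
varieties localized at the class $\bl$ of the affine line, and it specializes
to the other two.

\begin{mmc}
The series $\zdl(h,T)$ has a denominator made of factors $1-\bl^{-a}T^b$ for
which $\exp(-2\pi\sqrt{-1}\,a/b)$ is an eigenvalue of the local monodromy of
$h$ at a point of $h^{-1}(0)$.
\end{mmc}

We are concerned with the following class of functions. Let $k$ be a field of
characteristic zero. A series $h\in k[[\bdx,z]]$ with $h(0)=0$ is
\emph{quasi-ordinary} if $h=u\,\bdx^Nf$, where $u$ is a unit,
$N\in\bz_{\ge0}^d$, and $f$ is a Weierstrass polynomial in $z$ whose
squarefree part has as discriminant a unit times a monomial in $\bdx$. As in
\cite{ACLM}, we also allow a differential form subject to the \emph{support
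condition}
\begin{equation}\label{support}
\omega=\prod_{i=1}^d x_i^{\nu_i-1}\,d\bdx\wedge dz,\qquad
\nu_i\in\bz_{>0},\qquad \nu_i=1\ \text{ if }N_i=0 .
\end{equation}
Our aim is a simple proof of the theorem of Artal Bartolo, Cassou-Nogu\`es,
Luengo and Melle Hern\'andez \cite{ACLM}, in the following form.

\begin{thm}\label{main}
Let $k\subset\bc$, let $h\in k[[\bdx,z]]$ be convergent and quasi-ordinary,
and let $\omega$ satisfy \eqref{support}. There is a finite set
$SCP(h,\omega)$ of pairs $(a,b)$ of positive integers such that each
$\exp(-2\pi\sqrt{-1}\,a/b)$ is an eigenvalue of the local monodromy of $h$ at
points of $h^{-1}(0)$ arbitrarily close to the origin, and such that the
following hold.
\begin{enumerate}[\rm(1)]
\item $\zdl(h,\omega,T)$ lies in
$\mm_k[T][(1-\bl^{-a}T^b)^{-1}]_{(a,b)\in SCP(h,\omega)}$, where
$\mm_k=K_0(\mathrm{Var}_k)[\bl^{-1}]$. If $k$ is algebraically closed, one can
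replace $\mm_k$ by $\bz[\bl,\bl^{-1}]$.
\item Every pole of $\zlo(h,\omega,s)$ is one of the numbers $-a/b$.
\item If $k$ is a number field, $h$ is a polynomial and
$\omega=d\bdx\wedge dz$, then for almost all $p$-adic completions $K$ of $k$
the real part of every pole of $I_0(h,K,s)$ is one of the numbers $-a/b$.
\end{enumerate}
\end{thm}

The set $SCP(h,\omega)$ of \emph{strong candidate poles} is explicit
(Definition~\ref{scp}), and (1) holds for formal series over any field of
characteristic zero.

In \cite{ACLM} the motivic zeta function is computed recursively by Newton
maps. Some arcs do not lift through these maps, so the recursion has to
include series with coefficients in $k[[t]]$ and families of them. A residue
computation then removes certain \emph{special} candidate poles. The others
are matched with eigenvalues by induction on the dimension, using transversal
sections, the case of curves, and the formula of Gonz\'alez P\'erez, McEwan and
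N\'emethi for the monodromy \cite{GMN}. For irreducible germs, Gonz\'alez
P\'erez and Gonz\'alez Villa \cite{GG} computed the zeta functions in a second
way, from semi-roots and the toric resolution of \cite{GP}. They pointed out
that a phenomenon of false reducibility makes some formulas of \cite{ACLM}
inaccurate for $d\ge2$, and checked that the two methods give the same
candidate poles. For arbitrary functions, the conjecture has recently been
proved for a particular subset of the poles \cite{BSZ}.

We work directly with the roots of $f$. An arc selects a path in the tree of
roots, and $T^{\ord h}$ is a telescoping sum along that path. Each summand is
integrated by measuring a single kind of set, a tube around a root. The result
is a closed formula with one term for each edge of the tree up to conjugation
(Theorem~\ref{formula}). A special candidate pole disappears because the two
sums in which it occurs are the parts $w<j$ and $w>j$ of one sum over $w$
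(Lemma~\ref{cancel}). Dividing the formula by $1-\bl^{-1}$ and letting
$\bl\to1$ gives the zeta function of the monodromy, and a count on the tree
finishes the proof.

The notions of special and strong candidate pole, and the idea of looking for
eigenvalues on transversal sections, are taken from \cite{ACLM}. The tree goes
back to Kuo and Lu \cite{KL}; for quasi-ordinary polynomials see
\cite{GP,GBG}. Integrating in $z$ according to the distance to the roots is in
the spirit of Denef's cell decomposition \cite{De84}. Our regrouping of terms
by nodes resembles the splicing formulas for curves \cite{NV,Ca}. The
cancellation is of the kind found by Denef for a variable that occurs linearly
\cite{De95}, and Proposition~\ref{curves} is a version on the tree of the usual
count of Euler characteristics on a resolution graph, cf.\ \cite{Ro}. No
result of these papers is used. We rely on the Jung--Abhyankar theorem and on
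the general facts recalled in Section~\ref{sec-mot}.

\medskip
{\bf Conventions.} Vectors in $\bq^d$ are ordered coordinatewise, and
$\lambda<\lambda'$ means $\lambda\le\lambda'$ and $\lambda\ne\lambda'$. The
standard basis is $e_1,\dots,e_d$, and $\supp\lambda=\{i:\lambda_i\ne0\}$.
We write
\[
\langle a,b\rangle=1-\bl^{-a}T^b,\qquad \phi(b)=\frac{T^b}{1-T^b},\qquad
\ee(\alpha)=\exp(-2\pi\sqrt{-1}\,\alpha).
\]
The symbol $\mathbf 1(\mathcal P)$ is $1$ if the statement $\mathcal P$ holds
and $0$ otherwise. We put $T^\infty=0$ and $0\cdot\infty=0$.

\section{Motivic integration and generating functions}\label{sec-mot}

\subsection{The local motivic zeta function}

An \emph{arc} is a point $(\bdx,z)$ of $(t\bar k[[t]])^{d+1}$, and $\ord$ is
the order in $t$. A \emph{cylinder} is the set of arcs whose truncation modulo
$(t^{l_1},\dots,t^{l_{d+1}})$ lies in a given constructible set $X$ defined
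over $k$. Its measure is $[X]\,\bl^{-\sum l_i}\in\mm_k$. Since $k$ has
characteristic zero, the image of a morphism that is injective on
$\bar k$-points has the same class as its source.

A function from arcs to $\bz[\bl^{\pm1}][[T^{1/n}]]$ is \emph{integrable} if
the coefficient of each power of $T$ is a finite
$\bz[\bl^{\pm1}]$-linear combination of indicator functions of cylinders. Its
integral is defined coefficientwise, so no completion of $\mm_k$ is needed.
Every non-empty cylinder contains an arc with $x_1\cdots x_d\ne0$, so an
integrable function is determined by its values on such arcs. With
$\ord\omega=\sum(\nu_i-1)\ord x_i$, one defines
\[
\zdl(h,\omega,T)=\int \bl^{-\ord\omega}\,T^{\ord h}\ \in\ \mm_k[[T]].
\]
The integrand is integrable by \eqref{support}.

\subsection{Specializations and monodromy}\label{special}

Let $\sigma$ be an embedded resolution of $h^{-1}(0)$. Let $E_j$ be the
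components of the total transform, and $b_j$ and $a_j-1$ the multiplicities
of $\sigma^*h$ and $\sigma^*\omega$ along $E_j$. Let $E_J^\circ$ be the set of
points of $\sigma^{-1}(0)$ that lie on exactly the $E_j$ with $j\in J$. The
formula of Denef and Loeser is
\begin{equation}\label{DL}
\zdl(h,\omega,T)=\bl^{-d-1}\sum_{J\ne\emptyset}[E_J^\circ]
\prod_{j\in J}\frac{(\bl-1)\bl^{-a_j}T^{b_j}}{\langle a_j,b_j\rangle}.
\end{equation}
It holds for polynomials over $k$ \cite[Corollary 3.3.2]{DL01} and for
convergent series over $\bc$; see \cite[\S1]{GG} for analytic germs and
\cite{Ve} for the form $\omega$.

Let $h$ be a polynomial over a number field and $\omega=d\bdx\wedge dz$.
Denef's formula \cite{De87}, \cite[\S2.5]{Ni} says that for almost all $K$,
with residue field $\mathbb F_q$, one obtains $I_0(h,K,s)$ from the right side
of \eqref{DL} by putting $T=q^{-s}$ and replacing each variety by the number
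of $\mathbb F_q$-points of its reduction.

For $k\subset\bc$, the Hodge--Deligne polynomial evaluated at $(w,w)$ is a
ring homomorphism $\mm_k\to\bz[w^{\pm1}]$. It sends $\bl$ to $w^2$, and at
$w=1$ it gives the Euler characteristic $\chi$. By $\lim_{\bl\to1}$ we mean
that we apply this homomorphism and let $w\to1$. Formula \eqref{DL} gives two
limits:
\begin{align}
\zlo(h,\omega,s)&=\lim_{\bl\to1}\zdl(h,\omega,\bl^{-s})
=\sum_J\chi(E_J^\circ)\prod_{j\in J}\frac1{a_j+b_js},\label{top}\\
\Lambda(h)&:=\lim_{\bl\to1}\frac{\zdl(h,\omega,T)}{1-\bl^{-1}}
=\sum_j\chi(E_{\{j\}}^\circ)\,\phi(b_j).\label{Lambda}
\end{align}

\begin{lema}\label{acampo}
Suppose that $\Lambda(h)=\sum_l c_l\,\phi(\beta_l)$, a finite sum with
$\beta_l\in\bq_{>0}$. If $\alpha\in\bq$ and $\ee(\alpha)$ is not an eigenvalue
of the monodromy of $h$ at the origin, then
$\sum_l c_l\,\mathbf 1(\alpha\beta_l\in\bz)=0$.
\end{lema}

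\begin{proof}
The series $\phi(\beta)$ are linearly independent, so it suffices to treat the
expression \eqref{Lambda}. By A'Campo's formula \cite{AC}, the alternating
product of the characteristic polynomials of the monodromy on the cohomology
of the Milnor fibre is $\prod_j(t^{b_j}-1)^{\chi(E^\circ_{\{j\}})}$. The sum in
question is the order of this function at $\ee(\alpha)$.
\end{proof}

\subsection{Integer points in rational cones}\label{cones}

Take a pointed polyhedral cone which is rational for a given lattice, and a
union $U$ of relative interiors of faces of it. The sum of the monomials
$\mathbf y^u$ over the lattice points $u\in U$ becomes a finite sum after
multiplication by $\prod_g(1-\mathbf y^g)$, where $g$ runs over the primitive
lattice vectors on the extreme rays \cite[\S4.6]{St}.

\section{Quasi-ordinary power series}

\subsection{The tree of roots}

Let $h$ be quasi-ordinary. By the Jung--Abhyankar theorem \cite{Ab,PR}, there
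is an $n\ge1$ such that
\[
h=u\,\bdx^N\prod_{\zeta\in R}(z-\zeta)^{m_\zeta},\qquad
R\subset\bar k[[x_1^{1/n},\dots,x_d^{1/n}]],\quad m_\zeta\ge1 .
\]
The roots $\zeta$ vanish at the origin, and they converge if $h$ does. A
difference of two distinct roots divides the discriminant of the squarefree
part of $f$, so
\[
\zeta-\zeta'=\bdx^{\lambda(\zeta,\zeta')}\cdot\text{unit}.
\]
We put $\lambda(\zeta,\zeta)=(\infty,\dots,\infty)$. The exponents
$\lambda(\zeta,\zeta')$ and $\lambda(\zeta,\zeta'')$ are comparable, since
otherwise both would be minimal exponents of $\zeta'-\zeta''$. It follows that
for every subset $C\subset R$ with at least two elements there is a least
exponent $\lambda_C$ among the $\lambda(\zeta,\zeta')$ with
$\zeta,\zeta'\in C$.

For a non-empty $C\subset R$ let $c_C$ be the arithmetic mean of its elements.
If $|C|\ge2$ and $\zeta\in C$, then $\zeta-c_C$ is divisible by
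$\bdx^{\lambda_C}$. Call the coefficient of $\bdx^{\lambda_C}$ in it the
\emph{label} of $\zeta$. Two elements of $C$ have different labels exactly
when $\lambda(\zeta,\zeta')=\lambda_C$. The labels therefore divide $C$ into at
least two parts, its \emph{children}. The child with label $0$, if there is
one, is \emph{central}.

\begin{defini}
The \emph{clusters} are $R$, its children, their children, and so on. (There
are none if $R=\emptyset$.) A cluster is a \emph{leaf} if it has one element
and a \emph{node} otherwise. The parent of $D$ is denoted by $D^+$. For a
cluster $D$, a root $\zeta_0\in D$ and a node $C$, put
\[
m_D=\sum_{\zeta\in D}m_\zeta,\qquad
A_D=N+\sum_{\zeta\notin D}m_\zeta\,\lambda(\zeta,\zeta_0),\qquad
M_C=A_C+m_C\lambda_C .
\]
We give $R$ a formal parent $R^+$, with $\lambda_{R^+}=0$ and $M_{R^+}=N$.
\end{defini}

For $\zeta\ne\zeta'$ we have $\lambda(\zeta,\zeta')=\lambda_B$, where $B$ is the
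smallest cluster containing both roots. Hence $A_D$ does not depend on
$\zeta_0$. Also $\lambda_D>\lambda_{D^+}$ for every node $D$, and for every
cluster $D$
\begin{equation}\label{edge}
M_{D^+}=A_D+m_D\lambda_{D^+}.
\end{equation}

\subsection{Conjugate clusters}

Fix a primitive $n$-th root of unity $\varepsilon$, and let $v\in\bz^d$ act on
fractional series by $x_i^{1/n}\mapsto\varepsilon^{v_i}x_i^{1/n}$. The Galois
group of $\bar k/k$ acts on the coefficients and normalizes this action. Both
groups permute the roots and the clusters, and they preserve multiplicities,
exponents and central children. Two clusters are \emph{conjugate} if they lie
in one orbit of the group generated by both. Distinct conjugates are disjoint,
because they have the same cardinality.

Let $\Gamma_D\subset\bz^d$ be the stabilizer of $D$. For a node $C$ put
\[
\Gamma'_C=\{v\in\Gamma_C:\lambda_C\cdot v\in\bz\},\qquad
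p_C=[\Gamma_C:\Gamma'_C].
\]

\begin{lema}\label{stab}
\begin{enumerate}[\rm(1)]
\item An element $v\in\Gamma_C$ permutes the children of $C$ by multiplying
their labels by $\varepsilon^{n\lambda_C\cdot v}$. So a central child has
stabilizer $\Gamma_C$, and every other child has stabilizer $\Gamma'_C$.
\item Conjugate clusters have the same stabilizer.
\item If $\lambda_{D^+,i}=0$, then $e_i\in\Gamma_D$.
\end{enumerate}
\end{lema}

\begin{proof}
An element $v\in\Gamma_C$ fixes $c_C$ and multiplies $\bdx^{\lambda_C}$ by
$\varepsilon^{n\lambda_C\cdot v}$, which gives (1). Parts (2) and (3) follow
from (1) by descending the tree from $\Gamma_R=\bz^d$.
\end{proof}

\subsection{Transversal sections}\label{transversal}

Let $k\subset\bc$ and let $h$ be convergent. Fix $\zeta_0\in R$ and a non-empty
$I\subset\{1,\dots,d\}$. Choose a small $\bdx^0\in\bc^d$ with $x_i^0=0$ exactly
for $i\in I$, and a branch of $x_j^{1/n}$ near $x_j^0$ for each $j\notin I$.
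Then $P=(\bdx^0,\zeta_0(\bdx^0))$ is a point of $h^{-1}(0)$, as close to the
origin as we wish.

The $x_j$ with $j\notin I$ are units at $P$. So in coordinates centred at $P$
the germ $h_P$ is again quasi-ordinary, and its roots correspond to
\[
R_P=\{\zeta\in R:\ \lambda(\zeta,\zeta_0)_i>0\ \text{ for some }i\in I\}.
\]
The multiplicities $m_\zeta$ are unchanged. In $N$ and in each
$\lambda(\zeta,\zeta')$ the coordinates outside $I$ are replaced by $0$. The
$e_i$ with $i\in I$ act on $R_P$ as before.

\section{The motivic zeta function along the tree of roots}

In this section $D$ is a cluster, and $C$ is either $D^+$ or, if $D$ is a node,
$D$ itself. In both cases $M_C=A_D+m_D\lambda_C$. Define
\begin{equation}\label{S}
S_{D,C}=(1-\bl^{-1})^{d+1}
\sum_{v\in\Gamma_D\cap\bz_{>0}^d}\ \sum_{\substack{r\in\bz\\ r>\lambda_C\cdot v}}
\bl^{-\nu\cdot v-r}\bigl(T^{A_D\cdot v+m_Dr}-T^{M_C\cdot v}\bigr)
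\end{equation}
in $\bz[[\bl^{-1},T^{1/n}]]$, and put $S_{D,D}=0$ for a leaf. We shall see in
\eqref{S2} that the coefficient of each power of $T$ is a polynomial in
$\bl^{-1}$. Let
\[
S_0=\int\bl^{-\ord\omega}T^{\ord\bdx^N}
=\bl^{-1}\prod_{i=1}^d
\frac{(1-\bl^{-1})\bl^{-\nu_i}T^{N_i}}{\langle\nu_i,N_i\rangle}.
\]
If $\Omega$ is the conjugacy class of $D$, the finite Galois set
$\Omega/\bz^d$ is a zero-dimensional variety over $k$. Let $\theta_D\in\mm_k$
be its class. Thus $\theta_D=1$ when $k$ is algebraically closed.

\begin{thm}\label{formula}
With $D$ running over the clusters up to conjugation,
\[
\zdl(h,\omega,T)=S_0+\sum_D\theta_D\,(S_{D,D^+}-S_{D,D}).
\]
\end{thm}

We first prove the corresponding identity between integrands. Given an arc,
choose $n$-th roots of its coordinates $x_i$ in $\bar k[[t^{1/n}]]$, and use
them to evaluate fractional series. Put
\[
v_i=\ord x_i,\qquad \rho_D=\ord(z-c_D),\qquad
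G_{D,C}=\mathbf 1(\rho_D>\lambda_C\cdot v)
\bigl(T^{A_D\cdot v+m_D\rho_D}-T^{M_C\cdot v}\bigr),
\]
with $G_{D,D}=0$ for a leaf. Another choice of $n$-th roots permutes these
quantities within each conjugacy class.

\begin{lema}\label{telescope}
On arcs with $x_1\cdots x_d\ne0$, and with $D$ running over all clusters,
\[
T^{\ord h}=T^{N\cdot v}+\sum_D(G_{D,D^+}-G_{D,D}).
\]
\end{lema}

\begin{proof}
We may assume $R\neq\emptyset$. Call $D$ \emph{active} if
$\rho_D>\lambda_{D^+}\cdot v$. For $\zeta\in D$ we have
$\ord(\zeta-c_D)>\lambda_{D^+}\cdot v$. So $D$ is active if and only if
$\ord(z-\zeta)>\lambda_{D^+}\cdot v$ for one, or equivalently every,
$\zeta\in D$. Hence $R$ is active, a node with an active child is active, and
a node has at most one active child. The active clusters thus form a chain
from $R$ down to some cluster $E$.

An inactive cluster contributes $0$ to the sum. An active $D\ne E$ has
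$\rho_D\ge\lambda_D\cdot v$ and contributes
$T^{M_D\cdot v}-T^{M_{D^+}\cdot v}$. The cluster $E$ contributes
$T^{A_E\cdot v+m_E\rho}-T^{M_{E^+}\cdot v}$, where
$\rho=\min(\rho_E,\lambda_E\cdot v)$ if $E$ is a node and $\rho=\rho_E$ if it is
a leaf. So the right side telescopes to $T^{A_E\cdot v+m_E\rho}$.

Let $\zeta_0\in E$. For $\zeta\notin E$ we have
$\ord(\zeta-\zeta_0)\le\lambda_{E^+}\cdot v<\ord(z-\zeta_0)$, and therefore
$\ord(z-\zeta)=\lambda(\zeta,\zeta_0)\cdot v$. For $\zeta\in E$ we have
$\ord(z-\zeta)=\rho$. This is clear for a leaf, and for a node it follows from
$\ord(z-\zeta)\le\lambda_E\cdot v\le\ord(\zeta-c_E)$, the first inequality
holding because no child is active. Hence $\ord h=A_E\cdot v+m_E\rho$.
\end{proof}

\begin{lema}\label{tube}
Let $\Omega$ be the conjugacy class of $D$, let
$\supp\lambda_{D^+}\subset I\subset\{1,\dots,d\}$, and let $v\in\bz_{>0}^I$,
extended by zeros to $\bz^d$. Consider the arcs with $\ord x_i=v_i$ for all
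$i\in I$.
\begin{enumerate}[\rm(1)]
\item For each such arc, at most one $D'\in\Omega$ has
$\rho_{D'}>\lambda_{D^+}\cdot v$. If one does, then $v\in\Gamma_D$ and
$\rho_{D'}\in\bz\cup\{\infty\}$.
\item Let $v\in\Gamma_D$ and let $r>\lambda_{D^+}\cdot v$ be an integer. The
arcs with $\max_{D'\in\Omega}\rho_{D'}\ge r$ form a cylinder of measure
$\theta_D\,(\bl-1)^{|I|}\,\bl^{-d-r-\sum v_i}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) For distinct $D',D''\in\Omega$, the difference $c_{D'}-c_{D''}$ is a unit
times $\bdx^{\lambda_B}$, where $B$ is the smallest cluster containing both.
Since $\lambda_B\le\lambda_{D^+}$, its order is at most
$\lambda_{D^+}\cdot v$. This proves uniqueness.

By Lemma~\ref{stab}(3), only integral powers of the $x_j$ with $j\notin I$
occur in $c_{D'}$. The substitution $t^{1/n}\mapsto\varepsilon t^{1/n}$ fixes
the arc and multiplies $x_i^{1/n}$ by $\varepsilon^{v_i}$ for $i\in I$. So it
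takes the value of $c_{D'}$ to that of $c_{vD'}$, and $\rho_{vD'}=\rho_{D'}$. By
uniqueness $vD'=D'$, and then the value of $c_{D'}$ lies in $\bar k[[t]]$.

(2) For $i\in I$ write $x_i^{1/n}=t^{v_i/n}y_iu_i$, with $y_i\in\bar k^*$ and
$u_i\in1+t\bar k[[t]]$. Since $v\in\Gamma_{D'}$, the value of $c_{D'}$ lies in
$\bar k[[t]]$. Modulo $t^r$ it is a polynomial function of $y$ and of the
$(r-1)d$ free coefficients of the $u_i$ and the $x_j$ modulo $t^r$.

Our set is therefore a cylinder, defined by truncating $x_i$ modulo
$t^{v_i+r}$ for $i\in I$ and the other coordinates modulo $t^r$. Setting
$z\equiv c_{D'}$ parametrizes its truncations by
$\bg^I\times\Omega\times\ba^{(r-1)d}$, and this parametrization is defined over
$k$. By (1), its fibres are the orbits of the group $\mu_n^I$ of changes of
$n$-th roots, which acts by $g(y,D')=(g^{-1}y,gD')$. The measure is thus
\[
[Y]\,\bl^{(r-1)d}\,\bl^{-r(d+1)-\sum v_i},\qquad
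Y=(\bg^I\times\Omega)/\mu_n^I .
\]
All elements of $\Omega$ have the same stabilizer $H\subset\mu_n^I$. So $Y$ is
a torsor over $\Omega/\mu_n^I=\Omega/\bz^d$ under $\bg^I/H$, which is a split
torus of dimension $|I|$. The torsor is trivial by Hilbert's Theorem~90, and
$[Y]=\theta_D(\bl-1)^{|I|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Fix $(D,C)$ and let $I=\supp M_C$. This set contains the supports of $A_D$,
$N$, $\lambda_C$ and $\lambda_{D^+}$. In particular $\nu_j=1$ and
$e_j\in\Gamma_D$ for $j\notin I$.

Sum $\bl^{-\ord\omega}G_{D,C}$ over the conjugates of $(D,C)$. By
Lemma~\ref{tube}(1), the result depends only on $(v_i)_{i\in I}$ and
$\max_{D'}\rho_{D'}$. It is divisible by $T^{M_C\cdot v}$, so each of its
coefficients involves only finitely many $(v_i)_{i\in I}$. By
Lemma~\ref{tube} it is integrable, and its integral is $\theta_D$ times
\begin{equation}\label{S2}
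\frac{(\bl-1)^{|I|}}{\bl^{d}}\sum_{v\in\Gamma_D\cap\bz_{>0}^I}\bl^{-\nu\cdot v}
\Bigl((1-\bl^{-1})\sum_{r>\lambda_C\cdot v}\bl^{-r}T^{A_D\cdot v+m_Dr}
-\bl^{-\lfloor\lambda_C\cdot v\rfloor-1}T^{M_C\cdot v}\Bigr).
\end{equation}
This expression equals $S_{D,C}$, as one sees by summing in \eqref{S} the
geometric series over $v_j$ for $j\notin I$, and over $r$ in the second term.
Now multiply the identity of Lemma~\ref{telescope} by $\bl^{-\ord\omega}$ and
integrate.
\end{proof}

\section{Consequences of the formula}

In this section we treat $\bl$ as an indeterminate in the sums $S_{D,C}$, and
we work over the factorial ring $\mathcal A=\bz[\bl^{\pm1},T^{\pm1/n}]$. We say
that $S$ \emph{has denominator} $Q$ if $QS\in\mathcal A$.

\subsection{Candidate poles}

For a node $C$ and an index $i$, let $\kappa$ be the least positive integer
with $\kappa e_i\in\Gamma'_C$, and put
\[
(a_{C,i},b_{C,i})=\kappa\,(\nu_i+\lambda_{C,i},\,M_{C,i}).
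\]
These are integers. Indeed,
$\bdx^N\prod_{\zeta\notin C}(c_C-\zeta)^{m_\zeta}$ is $\Gamma_C$-invariant and
is a unit times $\bdx^{A_C}$, so $A_C\cdot v\in\bz$ for $v\in\Gamma_C$. For a
node $C$, for the formal parent, and for a leaf, put respectively
\[
Q_C=\prod_{i:\,b_{C,i}>0}\langle a_{C,i},b_{C,i}\rangle,\qquad
Q_{R^+}=\prod_{i:\,N_i>0}\langle\nu_i,N_i\rangle,\qquad
Q_{\{\zeta\}}=\langle1,m_\zeta\rangle .
\]
Note that $S_0$ has denominator $Q_{R^+}$.

\begin{lema}\label{denoms}
The sum $S_{D,C}$ has denominator $\langle1,m_D\rangle\,Q_C$. The difference
$W_D=S_{D,D^+}-S_{D,D}$ has denominator $Q_DQ_{D^+}$.
\end{lema}

\begin{proof}
We apply \S\ref{cones} to the lattice $\Gamma_D\times\bz$. The cone in
\eqref{S} has the rays $(e_i,\lambda_{C,i})$ and $(0,1)$. If $C$ is a node,
then $\Gamma'_C\subset\Gamma_D\subset\Gamma_C$, so the primitive vector on the
$i$-th ray is $\kappa(e_i,\lambda_{C,i})$. For either monomial in \eqref{S} it
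gives the factor $\langle a_{C,i},b_{C,i}\rangle$. If $C=R^+$, the $i$-th ray
gives $\langle\nu_i,N_i\rangle$. When $M_{C,i}=0$, this ray is a coordinate axis
and its factor is $1-\bl^{-1}$. The ray $(0,1)$ gives $\langle1,m_D\rangle$ for
the first monomial and $1-\bl^{-1}$ for the second. The factors $1-\bl^{-1}$
all come from coordinate axes, so $(1-\bl^{-1})^{d+1}$ absorbs them.

This proves the first claim, and the second one for leaves. If $D$ is a node,
the first monomials of $S_{D,D^+}$ and $S_{D,D}$ cancel in $W_D$ except on
the cone $\lambda_{D^+}\cdot v<r\le\lambda_D\cdot v$. Its closure is spanned by
the $(e_i,\lambda_{D^+,i})$ and the $(e_i,\lambda_{D,i})$, so the factor
$\langle1,m_D\rangle$ is not needed.
\end{proof}

\subsection{Special candidate poles}

\begin{defini}\label{defspecial}
A node $C$ is \emph{special at $i$} if
\begin{enumerate}[\rm(1)]
\item $N_i=\lambda_{C^+,i}=0$ and $\lambda_{C,i}=1/p_C$, and
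\item the children of $C$ consist of the $\Gamma_C$-orbit of a child $D_1$, of
size $p_C$, and at most one further child $D_0$, which is not conjugate to
$D_1$.
\end{enumerate}
\end{defini}

In this situation $\nu_i=1$, $A_{C,i}=0$ and $e_i\in\Gamma_C$, so
$(a_{C,i},b_{C,i})=(p_C+1,m_C)$. Moreover $\Gamma_{D_1}=\Gamma'_C$ and
$\Gamma_{D_0}=\Gamma_C$. The children of $C$ conjugate to $D_j$ form a single
$\Gamma_C$-orbit. Hence passing to the parent identifies the Galois sets that
define $\theta_{D_j}$ and $\theta_C$, and
\begin{equation}\label{theta}
\theta_{D_0}=\theta_{D_1}=\theta_C .
\end{equation}
Here and below, terms that refer to $D_0$ are omitted if there is no such
child.

\begin{lema}\label{cancel}
If $C$ is special at $i$, then $Z_C=S_{D_0,C}+S_{D_1,C}-S_{C,C}$ has
denominator
\[
\langle1,m_C\rangle\,\langle1,m_{D_0}\rangle\,\langle1,m_{D_1}\rangle\,
Q_C/\langle a_{C,i},b_{C,i}\rangle .
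\]
\end{lema}

\begin{proof}
Write $p=p_C$, $m_1=m_{D_1}$ and $m_0=m_{D_0}$, with $m_0=0$ if there is no
$D_0$. Then $m_C=m_0+pm_1$, and $A_{D}=A_C+(m_C-m_D)\lambda_C$ for each child
$D$, by \eqref{edge}. Decompose $v\in\Gamma_C\cap\bz^d_{>0}$ as $v'+v_ie_i$,
with $v'\in\Gamma_C$ and $v'_i=0$. For integers $r,w$ put
\[
j=p\,(r-\lambda_C\cdot v')\in\bz,\qquad
F(v',r,w)=\bl^{-\nu\cdot v'-r-w}\,T^{A_C\cdot v'+m_Cr}
\bigl(T^{m_1(w-j)}-1\bigr).
\]
We leave out the common factor $(1-\bl^{-1})^{d+1}$.

In $S_{D_0,C}-S_{C,C}$ put $w=v_i$. The condition $r>\lambda_C\cdot v$ becomes
$w<j$, and the term indexed by $(v,r)$ is $F(v',r,w)$. So this difference is
the sum of $F$ over $0<w<j$.

In $S_{D_1,C}$ rename the inner summation index $r'$. The condition
$v\in\Gamma'_C$ says that $r:=\lambda_C\cdot v$ is an integer, and then
$v_i=j$. Put $w=j+r'-r$. The term indexed by $(v,r')$ is again $F(v',r,w)$. So
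$S_{D_1,C}$ is the sum of $F$ over $0<j<w$.

Since $F=0$ when $w=j$, we conclude that $Z_C$ is the sum of $F$ over all
$(v',r,w)$ with $r>\lambda_C\cdot v'$ and $w>0$. This cone has $d+1$ rays. The
rays $(e_l,\lambda_{C,l},0)$ with $l\ne i$ give the factors
$\langle a_{C,l},b_{C,l}\rangle$. The ray $(0,1,0)$ gives
$\langle1,m_0\rangle$ or $\langle1,m_C\rangle$, and the ray $(0,0,1)$ gives
$\langle1,m_1\rangle$ or $1-\bl^{-1}$, for the two monomials of $F$
respectively. The factors $1-\bl^{-1}$ are absorbed as before.
\end{proof}

\subsection{Strong candidate poles}

\begin{defini}\label{scp}
We call $(C,i)$ \emph{removable} if the node $C$ is special at $i$ and at no
other index. The set $SCP(h,\omega)$ consists of the pairs with positive second
entry among
\[
(\nu_i,N_i),\qquad(1,m_\zeta),\qquad
(a_{C,i},b_{C,i})\ \text{ with $(C,i)$ not removable.}
\]
\end{defini}

\begin{thm}\label{poles}
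Let $Q=\prod_{(a,b)\in SCP(h,\omega)}\langle a,b\rangle$. For some $\ell$, the
series $Q^\ell\,\zdl(h,\omega,T)$ is a polynomial in $T$. If $k$ is
algebraically closed, its coefficients lie in $\bz[\bl,\bl^{-1}]$.
\end{thm}

\begin{proof}
For $\theta\in\mm_k$ let $Z^\theta$ be the sum of the $W_D$ over the conjugacy
classes with $\theta_D=\theta$. Then $\zdl=S_0+\sum_\theta\theta Z^\theta$, so
it suffices to show that $Z^\theta$ has a power of $Q$ as denominator. Fix a
prime element $\varpi\nmid Q$ of $\mathcal A$. Call a fraction \emph{regular}
if it has a denominator prime to $\varpi$. We must show that $Z^\theta$ is
regular.

Call $C$ \emph{bad} if $\varpi\mid Q_C$. A bad $C$ is a node with a unique
removable $(C,i)$, and $\varpi$ divides
$\langle a_{C,i},b_{C,i}\rangle=\langle p_C+1,m_C\rangle$ but no other factor
of $Q_C$. We claim that
\begin{equation}\label{claim}
\varpi\nmid\langle1,m_D\rangle\quad
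\text{if $C$ is bad and $D$ is $C$ or a child of $C$.}
\end{equation}
Binomials $\langle a,b\rangle$ with non-proportional pairs are coprime. So if
\eqref{claim} fails, then $m_C=(p_C+1)m_D$, and $D$ is a child. It is not a
leaf, because $\varpi\nmid Q$. By \eqref{edge},
\[
M_{D,i}=m_C/p_C+m_D(\lambda_{D,i}-1/p_C)=m_D(1+\lambda_{D,i}),
\]
so $\langle1,m_D\rangle$ divides $\langle a_{D,i},b_{D,i}\rangle$. The latter
divides $Q$, since $\lambda_{D^+,i}\ne0$ prevents $D$ from being special at
$i$. This contradiction proves \eqref{claim}.

If neither $D$ nor $D^+$ is bad, $W_D$ is regular by Lemma~\ref{denoms}. Split
each remaining $W_D$ in $Z^\theta$ into its terms $S_{D,D^+}$ and $-S_{D,D}$. A
term $\pm S_{D,C}$ with $C$ not bad is regular by Lemma~\ref{denoms} and
\eqref{claim}. By \eqref{theta}, the other terms add up to the sum of the $Z_C$
over the conjugacy classes of bad nodes with $\theta_C=\theta$. Each such $Z_C$
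is regular by Lemma~\ref{cancel} and \eqref{claim}.
\end{proof}

\begin{ejem}
Let $\omega=d\bdx\wedge dz$ and $h=z\,(z^3-x_1)(z^2-x_1x_2)^4$. There are two
nodes, $R$ and its central child $C$, with $\lambda_R=(\frac13,0)$ and
$\lambda_C=(\frac12,\frac12)$. The pairs attached to $(R,1)$, $(C,1)$ and
$(C,2)$ are $(4,12)$, $(3,11)$ and $(3,9)$. The first and the last are
removable, so $SCP(h,\omega)=\{(1,1),(1,4),(3,11)\}$. For $h=z^m-x_1x_2$ with
$m\ge2$, the only node is special at both indices, and the pair $(m+1,m)$ is
kept.
\end{ejem}

\section{Monodromy conjecture for quasi-ordinary power series}

From now on $\bar k\subset\bc$ and $h$ is convergent. If $R\ne\emptyset$, we can
read off $\Lambda(h)$ from Theorem~\ref{formula} over $\bc$. The sum
$S_0+S_{R,R^+}$ is the zeta function of the monomial $\bdx^Nz^{m_R}$, and it
contributes $\mathbf 1(N=0)\,\phi(m_R)$. For a node $C$, formula \eqref{S2}
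gives
\begin{equation}\label{limit}
\lim_{\bl\to1}\frac{S_{D,C}}{1-\bl^{-1}}=
\begin{cases}
-\phi(n_DM_{C,i})&\text{if }\supp M_C=\{i\},\\
0&\text{if }|\supp M_C|\ge2,
\end{cases}
\end{equation}
where $n_D$ is the least positive integer with $n_De_i\in\Gamma_D$. In
particular we recover a case of the formula of \cite{GMN}:
\begin{equation}\label{two}
\Lambda(h)=\phi(m_R)\quad
\text{if $N=0$, $R$ is a node and $|\supp\lambda_R|\ge2$.}
\end{equation}

\subsection{The case of curves}

Here we assume that $N$ and all the $\lambda_C$ are multiples of a single
$e_i$, as happens when $d=1$. We identify these vectors, and the $A_D$ and
$M_C$, with their $i$-th coordinates. The other $e_j$ fix every cluster, so
$p_C$ is the denominator of $n_C\lambda_C$. A child $D$ of $C$ has $n_D=n_C$ if
it is central, and $n_D=p_Cn_C$ otherwise.

\begin{prop}\label{curves}
Let $C$ be a node and $\alpha=(\nu_i+\lambda_C)/M_C$. Suppose that
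$\ee(\alpha)$ is not an eigenvalue of the monodromy at the origin. Then, with
$p=p_C$,
\[
N=0,\qquad C=R,\qquad \lambda_C=1/p,\qquad \alpha m_C=p+1,
\]
and the children of $C$ consist of one $e_i$-orbit of size $p$ and at most one
further child.
\end{prop}

\begin{proof}
For a node $B$ put
\[
\delta_B=\sum_{D}\mathbf 1(\alpha n_DM_B\in\bz)-\mathbf 1(\alpha n_BM_B\in\bz),
\]
where $D$ runs over the children of $B$ modulo $\Gamma_B$. We have
$\delta_B\ge0$, because $n_B\mid n_D$. By \eqref{limit} and
Lemma~\ref{acampo},
\[
\sum_{B \bmod \bz^d}\delta_B=\mathbf 1(N=0\text{ and }\alpha m_R\in\bz)\le1 .
\]

Since $\alpha M_C\equiv\lambda_C \bmod \bz$, the number $\delta_C$ is the number
of orbits of non-central children if $p>1$, and the number of children minus
one if $p=1$. In both cases $\delta_C\ge1$. Hence $\delta_C=1$, so the children
of $C$ consist of one $\Gamma_C$-orbit of size $p$ and at most one further
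child. It also follows that $N=0$, so that $\nu_i=1$, that $\alpha m_R\in\bz$,
and that $\delta_B=0$ for all $B\supsetneq C$.

We show that each node $B\supset C$ satisfies
\begin{equation}\label{resonant}
\alpha m_B\in\bz,\qquad \alpha n_BA_B\in\bz .
\end{equation}
This holds for $R$, since $A_R=0$. Assume it for some $B\supsetneq C$, and
write $n_B\lambda_B=b/p_B$ in lowest terms. Then
$\alpha n_BM_B\equiv\alpha m_Bb/p_B \bmod \bz$, so each orbit of non-central
children is counted in $\delta_B$. Since $\delta_B=0$, we get
$\alpha n_BM_B\in\bz$, that is, $p_B\mid\alpha m_B$. Then every orbit of
children is counted, so there is only one, and its size is $p_B\ge2$. A child
$D$ therefore has $\alpha m_D=\alpha m_B/p_B\in\bz$ and, by \eqref{edge},
$\alpha n_DA_D=p_B\,\alpha n_BM_B-\alpha m_Db\in\bz$. This proves
\eqref{resonant}.

By \eqref{edge} again,
\begin{equation}\label{one}
1=\alpha M_C-\lambda_C=\sum_{B\supset C}(\alpha m_B-1)(\lambda_B-\lambda_{B^+}),
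\end{equation}
and all terms are non-negative by \eqref{resonant}. Suppose that $C\ne R$.
Write $\lambda_R=b/p_R$ in lowest terms. We have seen that $p_R\ge2$ and
$\alpha m_R=gp_R$ for an integer $g$, and that $1\le\alpha m_B\le g$ for the
other $B$ in \eqref{one}. The term of $R$ is $(gp_R-1)b/p_R$. If $g\ge2$, it
exceeds $1$. If $g=1$, it is the only non-zero term and it is not an integer.
Both are impossible, so $C=R$. Now \eqref{one} reads
$\lambda_C=1/(\alpha m_C-1)$, and hence $p=\alpha m_C-1$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{eigen}
For each $(a,b)\in SCP(h,\omega)$, the number $\ee(a/b)$ is an eigenvalue of
the monodromy of $h$ at points of $h^{-1}(0)$ arbitrarily close to the origin.
\end{thm}

\begin{proof}
Let $\alpha\in\bq_{>0}$, and suppose that in some neighbourhood of the origin
$\ee(\alpha)$ is an eigenvalue at no point of $h^{-1}(0)$. We show that no pair
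in $SCP(h,\omega)$ has $a/b=\alpha$.

At a general point of a component of multiplicity $m$, all $m$-th roots of
unity are eigenvalues. Hence $\alpha m_\zeta\ne1$ and $\alpha N_i\ne\nu_i$ for
all $\zeta$ and $i$. Call $(C,i)$ \emph{critical} if $C$ is a node and
$\alpha M_{C,i}=\nu_i+\lambda_{C,i}$. It remains to prove that a critical
$(C,i)$ is removable. Note that $\lambda_{C,i}>0$, since otherwise
$M_{C,i}=N_i$. Fix $\zeta_0\in C$.

\begin{paso}\label{step1}
\emph{There is an integer $p\ge1$ such that $N_i=\lambda_{C^+,i}=0$,
$\lambda_{C,i}=1/p$ and $\alpha m_C=p+1$, and the children of $C$ consist of
one $e_i$-orbit of size $p$ and at most one further child.}
\end{paso}

Take the point $P$ of \S\ref{transversal} with $I=\{i\}$, and put
\[
B=\{\zeta\in R:\lambda(\zeta,\zeta_0)_i\ge\lambda_{C,i}\}.
\]
For $h$, this is the largest node containing $C$ with
$\lambda_{B,i}=\lambda_{C,i}$. It is also a node for $h_P$, where its invariant
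$M$ is
\[
N_i+\sum_{\zeta}m_\zeta\min\bigl(\lambda(\zeta,\zeta_0)_i,\lambda_{C,i}\bigr)
=M_{C,i}.
\]
Proposition~\ref{curves}, applied to $h_P$, gives $N_i=0$,
$\lambda_{B,i}=1/p$, $\alpha m_B=p+1$ and $B=R_P$. The last equality means that
$\lambda_{B^+,i}=0$. Call the children of $B$ for $h_P$ \emph{pieces}. They
consist of one $e_i$-orbit of size $p$ and at most one further piece.

Two roots in $B$ lie in the same piece exactly when
$\lambda(\zeta,\zeta')_i>1/p$. So each piece lies in a child of $B$ for $h$,
and we get an $e_i$-equivariant surjection from pieces to children. It is
bijective. Indeed, if $p=1$ there are at most two pieces and at least two
children. If $p\ge2$, the children include an $e_i$-orbit of size $p$, by
Lemma~\ref{stab}, and the further piece is fixed by $e_i$, so it cannot map
into that orbit. Thus every node strictly contained in $B$ has $i$-th exponent
greater than $1/p$, and $C=B$.

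\begin{paso}
\emph{The node $C$ is special at $i$.}
\end{paso}

Let $p\ge2$. By Lemma~\ref{stab}(1), the further child is central and the $p$
others are not. So the latter form a $\Gamma_C$-orbit, $p_C=p$, and they are
not conjugate to the further child.

Let $p=1$. Then there are two children $D_0,D_1$, with
$\alpha(m_{D_0}+m_{D_1})=2$. If they were conjugate, we would have
$\alpha m_{D_0}=1$. Then $D_0$ would be a node, and $(D_0,i)$ would be critical
by \eqref{edge}. Step~\ref{step1} for $(D_0,i)$ would give $\lambda_{C,i}=0$,
which is false. So the two children are not conjugate. In particular
$\Gamma_C$ fixes both, and $p_C=1$.

\begin{paso}
\emph{The node $C$ is not special at any $j\ne i$.}
\end{paso}

Otherwise take the point $P$ of \S\ref{transversal} with $I=\{i,j\}$. The
vectors $N$ and $\lambda_{C^+}$ vanish on $I$, and $\lambda_C$ is positive on
$I$. So $R_P=C$, and \eqref{two} gives $\Lambda(h_P)=\phi(m_C)$. Since
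$\alpha m_C\in\bz$, Lemma~\ref{acampo} shows that $\ee(\alpha)$ is an eigenvalue
at $P$, a contradiction.
\end{proof}

\subsection{The topological and Igusa zeta functions}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about eigenvalues is Theorem~\ref{eigen}. Theorem~\ref{poles}
gives $Q^\ell\zdl(h,\omega,T)=U(T)$ with $U\in\mm_k[T]$, and it proves (1).

For (2), put $T=\bl^{-s}$, apply the homomorphism of \S\ref{special}, and
expand in powers of $\log(w^2)$. The coefficients of the expansion of $U$ are
polynomials in $s$, and the leading coefficient of that of $Q^\ell$ is
$\prod(a+bs)^\ell$. By \eqref{top}, $\prod(a+bs)^\ell\,\zlo(h,\omega,s)$ is a
polynomial.

For (3), substitute \eqref{DL} into $Q^\ell\zdl=U$ and clear denominators. This
gives finitely many identities in $\mm_k$. They follow from finitely many
cut-and-paste relations between varieties over the number field $k$, so they
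remain true on counting points at almost all places. By Denef's formula, for
almost all $K$ the function
\[
I_0(h,K,s)\prod_{(a,b)\in SCP(h,\omega)}(1-q^{-a-bs})^\ell
\]
is a polynomial in $q^{-s}$. Hence each pole of $I_0(h,K,s)$ has real part
$-a/b$ for some $(a,b)\in SCP(h,\omega)$.
\end{proof}

\end{document}
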